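\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\lam}{\lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs of an Eigenvalue Bound for the Fractional Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s^+(G)$ and $s^-(G)$ be the sums of the squares of the positive and of the negative adjacency eigenvalues of a graph $G$. Guo and Spiro showed that
\[\chi_f(G)\ge 1+\max\left\{\frac{s^+(G)}{s^-(G)},\frac{s^-(G)}{s^+(G)}\right\},\]
as a case of a bound for homomorphisms into edge-transitive graphs. We derive both bounds by summing one inequality between matrix entries, assuming nothing beyond the spectral theorem. We also give an independent proof of the fractional bound by counting dimensions, which yields the known inertia and $p$-energy bounds for $\chi_f(G)$ as well.
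\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple and have at least one edge. Let $\lam_1\ge\dots\ge\lam_N$ be the eigenvalues of the adjacency matrix of a graph $G$, and put
\[s^+(G)=\sum_{i:\lam_i>0}\lam_i^2,\qquad s^-(G)=\sum_{i:\lam_i<0}\lam_i^2.\]
Hoffman \cite{Hof} bounded the chromatic number from below by $1+\lam_1/|\lam_N|$. Wocjan and Elphick \cite{WE} conjectured the analogous bound $1+s^+/s^-$, which involves the whole spectrum. Ando and Lin \cite{AL} proved it, together with the bound $1+s^-/s^+$.

Guo and Spiro \cite{GS} extended this to fractional colorings. Write $G\to H$ if there is a \emph{homomorphism} from $G$ to $H$, that is, a map $V(G)\to V(H)$ taking edges to edges. The \emph{Kneser graph} $K_{n;k}$ is the disjointness graph on the $k$-subsets of $\{1,\dots,n\}$. The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of $n/k$ subject to $G\to K_{n;k}$.

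\begin{theorem}[\cite{GS}]\label{thm:frac}
Every graph $G$ satisfies
\[\chi_f(G)\ge 1+\max\left\{\frac{s^+(G)}{s^-(G)},\frac{s^-(G)}{s^+(G)}\right\}.\]
\end{theorem}

Their main theorem is more general. Here $\lam_{\max}(H)$ and $\lam_{\min}(H)$ are the extreme adjacency eigenvalues of $H$.

\begin{theorem}[\cite{GS}]\label{thm:gen}
If $G\to H$ and $H$ is edge-transitive, then
\[\frac{\lam_{\max}(H)}{|\lam_{\min}(H)|}\ge\max\left\{\frac{s^+(G)}{s^-(G)},\frac{s^-(G)}{s^+(G)}\right\}.\]
\end{theorem}

We give a self-contained proof of both theorems in about a page. Its main step is inequality \eqref{eq:entry} below, which can be checked by inspection. We then give a second proof of Theorem~\ref{thm:frac} by a different method.

\subsection{Comparisons with other proofs}

Write the adjacency matrix of $G$ as the difference $A=X-Y$ of its positive and negative parts. Ando and Lin \cite{AL} exploited the fact that $X$ and $Y$ agree wherever $A$ vanishes. Guo and Spiro \cite{GS} bound the block norms of $X$ using the Schur square $X\circ X$ and an average over the automorphisms of $H$. They finish with two applications of Cauchy--Schwarz. Coutinho and Spier \cite{CS} replaced the averaging by a semidefinite program, and so extended the bound to the vector chromatic number.

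The simplest earlier argument we know is that of Coutinho, Spier and Zhang \cite[Section~2]{CSZ}, in the form given by Liu, Tang and Zhang \cite[Section~1.2]{LTZ}. It pairs the Gram matrix of a vector coloring with $X\circ X$ to bound the part of $\norm{X}^2$ carried by the edges. It then applies Cauchy--Schwarz over the edges to compare $s^+$ with $|E(G)|$, and converts back using $s^++s^-=2|E(G)|$. To reach Theorem~\ref{thm:gen}, one adds the formula of Godsil, Roberson, \v{S}\'amal and Severini \cite[Section~5]{GRSS} for the vector chromatic number of an edge-transitive graph.

From these works we keep the pairing of the Gram matrix with $X\circ X$ and the use of the least eigenspace of $H$. We simplify the rest in two ways.
\begin{itemize}
\item We compare $X$ with $X+rY$ entry by entry, which relates $s^+$ to $s^-$ directly. The intermediate bound on the edges, the Cauchy--Schwarz step and the passage through $|E(G)|$ are all replaced by the fact that a square is non-negative. This streamlines the known argument and rests on the same positivity. (As we recall, positive combinations of $X$ and $Y$ also occur, inside Schatten norm inequalities, in the work of Elphick, Tang and Zhang \cite{ETZ}. We do not claim that device as new.)
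\item We treat all edge-transitive graphs in one computation. Both \cite{GS} and \cite{GRSS} split into two cases, using the theorem that an edge-transitive graph without isolated vertices is vertex-transitive or bipartite, and then the symmetry of bipartite spectra. We need neither fact.
\end{itemize}

The second proof of Theorem~\ref{thm:frac} uses no decomposition $A=X-Y$, no Schur product, no vector coloring and no Cauchy--Schwarz inequality. Its source is the interlacing proof of Hoffman's bound (see Haemers \cite{Hae}), which restricts the top eigenvector to the color classes. We restrict a whole space of eigenvectors. Coutinho and Higino \cite{CH} use a related trace count, for the top eigenvector, to strengthen Hoffman's bound.

\subsection{Organization and notation}

Section~\ref{sec:main} proves Theorems~\ref{thm:frac} and~\ref{thm:gen}, apart from one lemma that is proved in Section~\ref{sec:lemma}. These two sections form the complete proof. Section~\ref{sec:dim} contains the independent dimension count, and Section~\ref{sec:further} records its consequences and a question.

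\textbf{Notation}. We fix an orthonormal basis $x_1,\dots,x_N$ of $\mathbb R^{V(G)}$ with $Ax_i=\lam_ix_i$. Sums over $u,v$ run over all ordered pairs of vertices, including those with $u=v$. For a real symmetric matrix $M$ we write $\norm{M}^2=\sum_{u,v}M_{uv}^2=\tr(M^2)$. For a real number $a$ we write $a_+=\max\{a,0\}$.

\section{An entrywise inequality: proof of main results}\label{sec:main}

We first explain the idea. Let
\[X=\sum_{i:\lam_i>0}\lam_ix_ix_i^T,\qquad Y=\sum_{i:\lam_i<0}|\lam_i|x_ix_i^T,\]
so that $A=X-Y$, $\norm{X}^2=s^+$ and $\norm{X+rY}^2=s^++r^2s^-$ for every real $r$. Away from the edges of $G$, the matrix $X+rY$ coincides with $(1+r)X$. We therefore want weights that discard the edges without decreasing $\sum_{u,v}X_{uv}^2$. These come from the following notion of Karger, Motwani and Sudan \cite{KMS}, which we have rescaled.

\begin{defn}
For $r>0$, a \emph{vector $(1+r)$-coloring} of a graph assigns to each vertex $u$ a real vector $z_u$ with $\norm{z_u}^2=r$, in such a way that $\ip{z_u}{z_v}\le-1$ for every edge $uv$.
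\end{defn}

The next lemma is known \cite{GRSS}. We give a direct proof in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:H}
An edge-transitive graph $H$ has a vector $(1+r)$-coloring with $r=\lam_{\max}(H)/|\lam_{\min}(H)|$.
\end{lemma}

The main step is a short proof of the following form of the theorem of Coutinho and Spier \cite{CS}.

\begin{lemma}\label{lem:G}
If $G$ has a vector $(1+r)$-coloring, then $s^+\le rs^-$ and $s^-\le rs^+$.
\end{lemma}
\begin{proof}
For all vertices $u,v$ we have
\begin{equation}\label{eq:entry}
(1+r)\bigl(1+\ip{z_u}{z_v}\bigr)X_{uv}^2\le (X_{uv}+rY_{uv})^2.
\end{equation}
Indeed, if $uv$ is an edge then the left side is at most $0$. Otherwise $X_{uv}=Y_{uv}$ and $\ip{z_u}{z_v}\le r$. Moreover, expanding $X_{uv}^2$ shows that
\[\sum_{u,v}\ip{z_u}{z_v}X_{uv}^2=\sum_{i,j:\ \lam_i,\lam_j>0}\lam_i\lam_j\Bigl\|\sum_u x_i(u)x_j(u)z_u\Bigr\|^2\ge0.\]
Summing \eqref{eq:entry} over $u,v$ therefore gives $(1+r)s^+\le s^++r^2s^-$, that is, $s^+\le rs^-$. The same argument applied to $-A$ gives $s^-\le rs^+$.
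\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Composing a homomorphism $G\to H$ with the coloring from Lemma~\ref{lem:H} gives a vector $(1+r)$-coloring of $G$ with $r=\lam_{\max}(H)/|\lam_{\min}(H)|$. Apply Lemma~\ref{lem:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\phi$ be a homomorphism from $G$ to $K_{n;k}$. Since $G$ has an edge, $n\ge2k$. Set
\[z_u=\frac{\sqrt n}{k}\Bigl(\mathbf 1_{\phi(u)}-\frac kn\mathbf 1\Bigr)\in\mathbb R^n,\qquad\text{so that}\qquad \ip{z_u}{z_v}=\frac{n}{k^2}\,|\phi(u)\cap\phi(v)|-1.\]
This is a vector $(1+r)$-coloring with $r=n/k-1$. Apply Lemma~\ref{lem:G} and take the infimum over $(n,k)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:H}}\label{sec:lemma}

Let $B$ be the adjacency matrix of $H$, and let $F$ be the orthogonal projector onto the eigenspace of $\lam_{\min}(H)<0$. The columns $f_u$ of $F$ satisfy $\ip{f_u}{f_v}=F_{uv}$. Let $\ell$ be the vector of their lengths $\ell_u=\norm{f_u}$, so that $\norm{\ell}^2=\tr F$.

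Since $F$ is a polynomial in $B$, it is invariant under the automorphisms of $H$. The numbers $a=F_{uv}$ and $b=\ell_u\ell_v$ are symmetric in $u$ and $v$, so by edge-transitivity they are the same for every edge $uv$. Summing each of them over the edges, in both directions, gives
\begin{align*}
2|E(H)|\,a&=\tr(BF)=\lam_{\min}(H)\tr F,\\
2|E(H)|\,b&=\ell^TB\ell\le\lam_{\max}(H)\tr F.
\end{align*}
Hence $a<0$ and $b\le r|a|$. Because $a\neq0$, we have $f_u\ne0$ for every vertex $u$ that lies on an edge. For these vertices put $z_u=\sqrt r\,f_u/\ell_u$, and give each isolated vertex any vector of length $\sqrt r$. Then $\ip{z_u}{z_v}=ra/b\le-1$ on every edge. \qed

\section{Counting dimensions: a second proof of Theorem~\ref{thm:frac}}\label{sec:dim}

A fractional coloring supplies actual independent sets. These allow us to compare the two ends of the spectrum at every threshold.

\begin{lemma}\label{lem:dim}
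If $G\to K_{n;k}$ and $r=n/k-1$, then for every $t\ge0$,
\begin{equation}\label{eq:threshold}
\sum_i(\lam_i-rt)_+\le\sum_i(-\lam_i-t)_+.
\end{equation}
The same holds with every $\lam_i$ replaced by $-\lam_i$.
\end{lemma}
\begin{proof}
Let $\phi$ be the homomorphism. For $1\le c\le n$, let $Q_c$ be the diagonal indicator matrix of the independent set $\{u:c\in\phi(u)\}$, so that $Q_cAQ_c=0$ and $\sum_cQ_c=kI$. Suppose that exactly $j$ eigenvalues exceed $rt$. Let $R_c$ be the orthogonal projector onto the span of $Q_cx_1,\dots,Q_cx_j$, and put
\[w_i=\frac1k\sum_c\norm{R_cx_i}^2.\]
Since $R_c=Q_cR_c=R_cQ_c$, we have $\norm{R_cx_i}\le\norm{Q_cx_i}$, with equality for $i\le j$. Thus $0\le w_i\le1$ for all $i$, and $w_i=1$ for $i\le j$. Also,
\[\sum_iw_i=\frac1k\sum_c\tr R_c\le(1+r)j,\qquad \sum_iw_i\lam_i=\frac1k\sum_c\tr(AR_c)=0.\]
Separating the first $j$ terms of these two sums gives
\[\sum_{i\le j}(\lam_i-rt)\le\sum_{i>j}w_i(-\lam_i-t)\le\sum_i(-\lam_i-t)_+,\]
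which is \eqref{eq:threshold}. The argument applies equally to $-A$.
\end{proof}

Integrating \eqref{eq:threshold} over $t\in[0,\infty)$ gives $s^+/(2r)\le s^-/2$, and the version for $-A$ gives $s^-/(2r)\le s^+/2$. Taking the infimum over $(n,k)$ proves Theorem~\ref{thm:frac} again.

\section{Further directions and open problems}\label{sec:further}

Guo and Spiro end their paper with a conjecture of Elphick and Wocjan \cite{EW}: Theorem~\ref{thm:frac} should remain true with $s^\pm$ replaced by the numbers $n^\pm$ of positive and negative eigenvalues. Elphick, Tang and Zhang \cite{ETZ} have since proved this, along with bounds for the $p$-energies $\mathcal E_p^\pm=\sum_{i:\pm\lam_i>0}|\lam_i|^p$. For $\chi_f$, their results follow quickly from Lemma~\ref{lem:dim}.

Since $\tr A=0$, inequality \eqref{eq:threshold} is equivalent to
\begin{equation}\label{eq:min}
\sum_{i:\lam_i<0}\min\{|\lam_i|,t\}\le\sum_{i:\lam_i>0}\min\{\lam_i,rt\}.
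\end{equation}
For small $t>0$ this says $n^-\le rn^+$. For $0<p<1$, integrating \eqref{eq:min} against $t^{p-2}\,dt$ gives $\mathcal E_p^-\le r^{1-p}\mathcal E_p^+$. For $p>1$, integrating \eqref{eq:threshold} in the same way gives $\mathcal E_p^+\le r^{p-1}\mathcal E_p^-$. In each case the two signs may be exchanged.

Lemma~\ref{lem:dim} does not extend to the setting of Theorem~\ref{thm:gen}, because the inertia bound fails there. The example from \cite{GS} is $G=H=C_5$, where $n^+/n^-=3/2$ and $r=\sqrt5-1$. Lemma~\ref{lem:G} shows that the case $p=2$ does extend, and we do not know what happens for larger $p$.

\begin{question}
Let $p>2$. If $G$ has a vector $(1+r)$-coloring, must $\mathcal E_p^\pm\le r^{p-1}\mathcal E_p^\mp$?
\end{question}

\end{document}
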